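# Binary actions of finite simple groups of Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the transitive binary actions of the finite simple groups, except for point stabilizers of even order in symplectic and unitary groups of odd characteristic. The classification is complete for stabilizers of odd order, in characteristic 2, for linear, orthogonal and exceptional groups, and for groups with one class of involutions.

## 1. Results

An action of a finite group $G$ is *binary* if two tuples of points lie in the same orbit whenever all their corresponding pairs do. Call a subgroup $H$ *binary* if the action on its cosets is binary. For $G$ nonabelian simple and $1<H<G$ binary, the following is known.

* Gill and Guillot showed that $G\ne A_n$ for $n\ge6$ [GG1]. If $G$ has one class of involutions and $|H|$ is even, then $G$ is $SL_2(2^a)$, ${}^2B_2(2^a)$ or $PSU_3(2^a)$, and $H$ is the centre of a Sylow 2-subgroup [GG2]. That paper also settles $PSL_2(q)$ and ${}^2B_2(q)$ completely.
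* Gill, Guillot and Liebeck [GGL] treated Lie type groups of characteristic 2 with $|H|$ even. Apart from the Suzuki groups, $G$ is then symplectic or unitary, and, up to an automorphism, $H$ *contains* a full transvection group. They expected equality. They also proved that the subgroups in (1) and (2) below are binary.
* Del Valle and Gill [dVG], using [CDP], settled the sporadic groups and the Tits group. The examples are $\langle 2A\rangle$ in $Co_2,Fi_{22},Fi_{23},B$ and $\langle 3A\rangle$ in $McL,Ly$. They announce a classification, with Liebeck, in untwisted rank at most 2. We do not use that work and claim no priority in those ranks.

From now on $G$ is simple of Lie type over $\mathbb F_q$, of characteristic $p$. We omit the Tits group, and regard $Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ as $PSL_2(9)$, $PSU_3(3)$, $SL_2(8)$. A classical group has natural module $V$ of dimension $n$. We take $n\ge4$ for symplectic groups, $n\ge3$ for unitary groups, and $n\ge7$ for orthogonal groups (with $q$ odd if $n$ is odd). Elements are described by lifts to $GL(V)$. In the symplectic and unitary cases, $T_u$ is the group of transvections with centre $\langle u\rangle$.

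**Theorem A.** *Let $1<H<G$, and suppose that $p=2$ or $|H|$ is odd. Then $H$ is binary if and only if one of the following holds.*

1. *$G$ is symplectic, unitary or $SL_2(2^a)$, and $H=T_u$; or $G=Sp_4(2^a)$ and $H$ is a short root subgroup.*
2. *$G={}^2B_2(q)$ or ${}^2G_2(q)$, and $H$ is the centre of a Sylow $p$-subgroup.*
3. *$G=PSU_n(q)$, $n\ge4$, and $H$ is a group of pseudo-reflections with a common nonisotropic centre.*
4. *$H=\langle x\rangle$ has order 3, and one of the following holds:*
   * (a) *$G=SL_2(2^a)$ with $a$ odd;*
   * (b) *$G=PSp_n(q)$, $n\ge6$, $q\equiv5\pmod 6$, and $\dim[V,x]=2$;*
   * (c) *$G=PSp_n(3)$, $n\ge6$, and $x$ is a product of two conjugate commuting transvections with distinct centres;*
   * (d) *$G=PSp_n(9)$, $n\ge4$, and $x$ is a transvection;*
   * (e) *$G=G_2(q)$, $q\equiv2\pmod3$, and $C_G(x)\cong SU_3(q)$.*
5. *$G=Sp_n(2)$, $n\ge6$, and $H$ is a natural subgroup $Sp_2(2)\cong S_3$.*

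**Theorem B.** *Let $p$ be odd, and let $G$ be linear ($n\ge3$), orthogonal or exceptional. A proper subgroup of even order is binary if and only if it is generated by an involution with a lift $t$ of one of the following kinds.*

1. *$G$ is linear, $t^2=1$, and $t$ has an eigenspace of odd dimension $k<n/2$, with $k<n/3$ if $n$ is odd.*
2. *$G$ is linear, $q\equiv1\pmod4$, and $t^2$ is a nonsquare scalar.*
3. *$G$ is orthogonal, $t\in\Omega(V)$, $t^2=1$, and no eigenspace has both square determinant and even dimension at most $2n/3$.*
4. *$G$ is orthogonal, $t\in\Omega(V)$, $t^2=-1$, and $n\equiv2\pmod4$.*

Thus the expectation of [GGL] holds with exactly one family of exceptions, A(5). Together with [GG1, GG2, dVG], Theorem A also removes the even-order hypothesis from the main theorem of [GG2].

**Corollary.** *The nontrivial proper binary subgroups of the nonabelian simple groups with one class of involutions are:*

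* *the centres of Sylow $p$-subgroups of $SL_2(2^a)$, $PSU_3(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$;*
* *A(1) and A(3) in $PSU_4(q)$, $q\equiv3\pmod8$;*
* *A(4a), and A(4e) with $q$ odd;*
* *$\langle3A\rangle$ in $McL$ and $Ly$.*

We do not settle subgroups of even order in $PSp_n(q)$ and $PSU_n(q)$ with $q$ odd and $n\ge4$.

Standard facts on parabolic subgroups and involution centralizers are taken from [CKS, §4] and [GLS]. In particular, $C_G(O_p(P))\le O_p(P)$ for every proper parabolic $P$. Groups act on the right, and $[x,a]=x^{-1}x^a$.

## 2. Triangles

Call an intersection of conjugates of $H$ *closed*. The first lemma extends [GG1, Lemma 2.4].

**Lemma 1.** *$H$ is binary if and only if $A\cap BC=(A\cap B)(A\cap C)$ for all closed $A,B,C$. In that case every closed subgroup is binary.*

*Proof.* The elements taking one given point to another form a right coset of a point stabilizer. So $H$ is binary exactly when pairwise intersecting cosets of point stabilizers always have a common element. This is equivalent to the same property for cosets of closed subgroups.

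Three pairwise intersecting cosets can be translated to $A,B,Cb^{-1}$, where $b\in B$ and $bc\in A$ for some $c\in C$. They have a common element exactly when $bc\in(A\cap B)(A\cap C)$. The case of three cosets implies the general case by induction, on replacing two cosets by their intersection. ∎

Let $H<G$ be binary. We use the following terms for $x\in H$.

* $x$ is *shared* if it lies in a conjugate $H^g\ne H$, and *private* otherwise. The identity is shared.
* $x$ is *rigid* if it is not a product of two shared elements of $H$.
* For a prime $r$, an $r$-element $x$ is *$r$-rigid* if it is not a product of two shared $r$-elements of $H$.
* A *triangle* on $x$ is an equation $x=yz$ with $y\in H^g$ and $z\in H^h$. It is *internal* if $y,z\in H$.

By Lemma 1, a TI-subgroup is binary exactly when all triangles on its nontrivial elements are internal. Part (c) below refines the maximal fixity argument of [GG1].

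**Lemma 2.**

(a) *If $x$ is private and $x^g\in H$, then $g\in N_G(H)$. In particular $C_G(x)\le N_G(H)$.*

(b) *If a triangle $x=yz$ is not internal, then $x=y'z'$ with $y'\in H\cap H^g$ and $z'\in H\cap H^h$, both shared.*

(c) *Suppose also that $x,y,z$ are commuting $r$-elements, private in $H,H^g,H^h$ respectively. Then we can choose $y',z'$ so that $\langle y,z,y',z'\rangle$ is an $r$-group normalizing $H,H^g,H^h$.*

*Proof.* Part (a) is immediate, and (b) follows from Lemma 1. For (c), let $N$ be the intersection of the three normalizers. It contains $y,z$ by (a), and hence contains the elements $y',z'$ of (b). So $x\in N_1N_2$, where $N_1=N\cap H\cap H^g$ and $N_2=N\cap H\cap H^h$ are normal in $N$. A Sylow $r$-subgroup $S\ge\langle y,z\rangle$ of $N$ satisfies $S\cap N_1N_2=(S\cap N_1)(S\cap N_2)$. ∎

Our main source of triangles is the following identity, in the spirit of Cherlin's argument for affine groups [Ch].

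**Lemma 3.** *Let $x\in H$, and let $a\in G$ commute with $a^x$. Then*
$$x=(x^2)^a\,(x^{-1})^{aa^x}.\tag{1}$$
*If $x$ has odd order, then $[x,a]\in H$ in each of these cases:*

(i) *$x$ is rigid;*

(ii) *$x$ is $r$-rigid, and $[x,a]$ commutes with $x$ and $a$;*

(iii) *the shared elements of $H$ generate an abelian group $A$, and $x$ does not commute with $x^a$.*

*Proof.* Put $b=a^x$. Then $xb^{-1}=a^{-1}x$ and $a^{-1}xb=x$, so $x\,x^{ab}=(xb^{-1})(a^{-1}xb)a=(x^2)^a$.

It remains to show that the triangle $x=yz$ in (1) is internal. Cases (i) and (ii) follow from Lemma 2. In case (iii), suppose it is not internal. Then $x=y'z'\in A$, so $y\in A^a$ and $z\in A^{ab}$. Now $y'\in A\cap A^a$ commutes with $x$ and $y$. Likewise $z'$ commutes with $x$ and $z$, hence with $y$. So $x$ commutes with $y$, a contradiction. ∎

**Lemma 4.** *Let $G$ have twisted rank at least 2. Let $Z$ be central in a Sylow $p$-subgroup, with $N_G(Z)$ a maximal parabolic. For every $x\in G$, some conjugate $Z^g$ commutes with $Z^{gx}$.*

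*Proof.* We use a trace argument like Benson's for generalized polygons. Let $S$ be the set of simple reflections and $I$ the type of $N_G(Z)$. Choose $J\subsetneq S$ with $I\cup J=S$.

On the $\mathbb F_p$-space with basis the Borel subgroups, let $\pi_K$ send $B$ to the sum of the Borel subgroups in the parabolic of type $K$ containing $B$. The Hecke parameters vanish modulo $p$. So the $\pi_{\{s\}}$ are idempotents satisfying the braid relations, and $\pi_K$ corresponds to the longest element of type $K$ in the 0-Hecke monoid [N]. Hence $E=\pi_I\pi_J$ satisfies $E^k=\pi_S$ for all large $k$, and $E-\pi_S$ is nilpotent. These operators commute with $x$, so
$$\operatorname{tr}(x^{-1}E)=\operatorname{tr}(x^{-1}\pi_S)=|G:B|=1\quad\text{in }\mathbb F_p.$$

Thus there are Borel subgroups $B,B'$ in a common parabolic $N_G(Z^g)$ such that $B',B^x$ lie in a common parabolic $P$ of type $J$. Both $Z^g$ and $Z^{gx}$ lie in $Z(O_p(P))$. ∎

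**Lemma 5.** *If $x\in SL_2(q)$ has odd order at least 5 dividing $q+1$, then $x=yz$ for conjugates $y,z$ of $x$ generating a group of even order.*

*Proof.* Put $\tau=\operatorname{tr}x$. Every triple $(\operatorname{tr}y,\operatorname{tr}z,\operatorname{tr}yz)$ occurs in $SL_2(q)$ [M]; take $(\tau,\tau,\tau)$. Then $\operatorname{tr}[y,z]-2=-(\tau-2)^2(\tau+1)\ne0$. So $\langle y,z\rangle$ is absolutely irreducible, and therefore has even order. ∎

**Notation for isometries.** The *rank* of $x$ is $\dim[V,x]$. Since $[V,x]=C_V(x)^\perp$, isometries satisfy
$$[V,y]\cap[V,z]=0\ \Longrightarrow\ [V,yz]=[V,y]\oplus[V,z].\tag{2}$$

For an isometry $x$ of a symplectic space, $v\mapsto(v,vx)$ is a quadratic form on the quotient by the fixed space. Call $x$ *anisotropic* if $(v,vx)=0$ implies $vx=v$. An anisotropic element has rank at most 2.

For $G$ symplectic or unitary and $W$ totally isotropic, put $Y_W=\{g:[V,g]\le W\}$. We identify $Y_W$ with the additive group of symmetric or Hermitian tensors on $W$. Write $u^2=u\otimes\bar u$ and $uv=u\otimes\bar v+v\otimes\bar u$, so that $T_u=\mathbb F_qu^2$. Let $P_u$ be the stabilizer of $\langle u\rangle$ and $Q_u=O_p(P_u)$. Then $Q_u/T_u\cong u^\perp/\langle u\rangle$.

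## 3. The subgroups in Theorem A are binary

Cases (1), (2) and (4a) are in [GGL, GG2]. In cases (3) and (4) the subgroup is TI. So it suffices to show that, in a triangle $x=yz$ of nontrivial elements, $y$ and $z$ lie in the same conjugate of $H$. In the classical cases, comparing eigenspaces shows that the equation also holds for the natural lifts.

**(3), (4d).** By (2), the three elements have the same centre. Only one conjugate of $H$ has this centre in case (3), and only two in case (4d).

**(4c).** Here $x=\pm(u^2+v^2)$, an anisotropic tensor of rank 2. By (2), the planes $[V,y]$ and $[V,z]$ meet. If both equal $W$, then $z\in\langle y\rangle$, because the six anisotropic tensors of rank 2 on $W$ are, up to sign, a basis of $Y_W$.

If the planes meet in $\langle c\rangle$, write $y=\epsilon(a^2+c^2)$ and $z=\delta(c^2+b^2)$. Since $yz$ has rank 2, we get $\delta=-\epsilon$. Then $yz$ is the product of $\epsilon a^2$ and $-\epsilon b^2$, which is not of type (4c).

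For the next two cases, recall that the $(3,3,3)$ triangle group is $\mathbb Z^2\rtimes C_3$. Hence $y^{-1}z$ lies in an abelian normal subgroup of $\langle y,z\rangle$.

**(4b).** By (2), $W=[V,y]+[V,z]$ has dimension 2 or 3. On the plane $W/\operatorname{rad}W$, the elements $y,z,yz$ have trace $-1$, so $[y,z]$ has trace 2. Thus $y,z$ share an eigenvector over $\mathbb F_{q^2}$, and also its Galois conjugate. So they agree on this plane, which settles $\dim W=2$.

Otherwise $\operatorname{rad}W=\langle u\rangle$, and $a=y^{-1}z\in Q_u$ has image $v\in W/\langle u\rangle$. Since $a$ commutes with $a^y$, we have $(v,vy)=0$, so $v=0$. Then $a\in T_u$, and $z^3=1$ gives $a=1$.

**(4e).** On the 7-dimensional module, $y$ has a 1-dimensional fixed space. Noncentral elements of order 3 in $SU_3(q)$, and elements of order 3 in a long root $SL_2(q)$, have 3-dimensional fixed spaces. So a conjugate of $y$ commuting with $y$ lies in $\langle y\rangle$. It therefore suffices to show that *$y$ centralizes every abelian subgroup $N$ that it normalizes*.

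Suppose $N$ is a $p'$-group not centralized by $y$. Then $y$ moves exactly three weights of $N$, each of multiplicity one. By self-duality these weights take values $\pm1$. So $[N,y]$ contains an involution whose $(-1)$-eigenspace has dimension 2. But $G_2(q)$ has no such element.

Suppose $N\ne1$ is a $p$-group. By the Borel–Tits theorem, $N\le Q=O_p(P)$ for a parabolic $P$ containing $y$. Since $3\nmid q(q-1)$, the element $y$ lies in a Levi $SL_2(q)$, which must be short. So $Q$ is special of order $q^5$, and $y$ centralizes $Z(Q)$. On $Q/Z(Q)$ it has eigenvalues $1,1,\omega,\omega^2$ with $\omega\notin\mathbb F_q$, so it is anisotropic. Since $N$ is abelian, $y$ centralizes $NZ(Q)/Z(Q)$, and hence $N$.

**(5).** The proper closed subgroups are the groups $\{g:[V,g]\le W\}$, where $W$ is a hyperbolic plane or has dimension at most 1. Let $a=bc$ with $a,b,c$ in closed subgroups $A,B,C$.

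If $[V,b]\cap[V,c]=0$, then $b,c\in A$ by (2). If one of these spaces contains the other, then $a\in B$ or $a\in C$. Otherwise they are planes meeting in some $\langle w\rangle$. Write $b=t\,t_w$ and $c=t_w\,t'$, where $t_w\in T_w$, $t\in B$ and $t'\in C$ are transvections. Then $a=tt'$, and $t,t'\in A$ by (2). So Lemma 1 applies.

## 4. Theorem A: groups neither symplectic nor unitary

By [GG2] we may exclude $PSL_2(q)$ and ${}^2B_2(q)$. The groups ${}^2G_2(q)$ are excluded until the end of this section.

Let $Z$ be a long root subgroup (the centre of a Sylow 2-subgroup for ${}^2F_4$), and put $Q=O_p(N_G(Z))$. Call $G$ *ordinary* if it is orthogonal or exceptional, but not $F_4(2^a)$, ${}^2F_4(q)$ or $G_2(3^a)$. For ordinary $G$, commutation makes $Q/Z$ a symplectic $\mathbb F_q$-space, on which $C_G(Z)/Q$ acts faithfully.

**Lemma 6.** *Let $G$ be ordinary. Let $x\in C_G(Z)\setminus Q$ be a $p$-element or $p'$-element of odd order, not of type (4e). Then some $a\in Q$ commutes with $a^x$ and has $[x,a]\notin Z$.*

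*Proof.* We must show that $x$ is not anisotropic on $Q/Z$.

For $G_2$, the module has $SL_2$-weights $\pm1,\pm3$. So $x$ has rank at least 3 unless it has order 3. If it has order 3 and $q\equiv1\pmod3$, it has an eigenvector that is not fixed.

In the other cases, the derived Levi subgroup and the module are, over $\overline{\mathbb F}_q$,
$$(A_1SO_{n-4},\,2\otimes(n-4)),\ (A_1^3,8),\ (C_3,14),\ (A_5,20),\ (D_6,32),\ (E_7,56).$$
For a Levi root $\gamma$, let $m_\gamma$ count the weights $\beta$ for which $\beta+\gamma$ is also a weight. Then $m_\gamma\ge3,4,5,6,8,12$ respectively, and all $\gamma$-strings have length at most 3.

If $x$ is semisimple, then $\gamma(x)\ne1$ for some $\gamma$, since otherwise $x$ would act as $\pm1$. As $x$ has odd order, at most one weight in each $\gamma$-string is trivial on $x$. So $x$ has rank at least $m_\gamma$. If $x$ is unipotent, then $p$ is odd. The closure of its class in the Levi quotient contains a root element, of rank $m_\gamma$. In both cases $x$ has rank at least 3. ∎

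Call a binary subgroup $K$ *$p$-minimal* if $p$ divides $|K|$ but all its shared elements are $p'$-elements. Its nontrivial $p$-elements are then $p$-rigid. By Lemma 1, every proper binary subgroup of order divisible by $p$ contains a $p$-minimal one.

**Proposition 7.** *If $p$ is odd, every proper binary subgroup of $G$ is a $p'$-group.*

*Proof.* Suppose $K<G$ is $p$-minimal. Join two commuting long root elements when their quotient is a long root element. By [GGL, Lemma 4.1], each component of this graph generates $G$. By Lemma 2(c), $K$ contains every component that it meets. So it suffices to find a long root element in $K$. Let $1\ne x\in K$ be a $p$-element. We repeatedly apply Lemma 3(ii).

If $G$ is linear, $x$ normalizes the group $R$ of transvections with some given centre. Either $x\in R$, or some $a\in R$ has $1\ne[x,a]\in C_R(x)$, and then $[x,a]\in K$.

If $G$ is ordinary, take $x\in C_G(Z)$. If $x\in Q\setminus Z$, then $Z=[x,Q]\le K$. If $x\notin Q$, choose $a\in Q$ such that $w=[x,a]$ satisfies
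$$w\notin Z,\qquad[w,a]=1,\qquad[x,w]\in Z.$$
When $(x-1)^2=0$ on $Q/Z$, Lemma 6 provides $a$. Otherwise take $aZ\in[Q/Z,x]$ killed by $(x-1)^2$ but not by $x-1$. Now either $1\ne[x,w]\in K\cap Z$, or $w\in K\cap Q$.

If $G=G_2(3^a)$, let $U\ni x$ be a Sylow 3-subgroup. Its second centre is self-centralizing, so $K\cap Z(U)\ne1$. With $\alpha$ the short simple root, take $x\in Z(U)=X_{3\alpha+2\beta}X_{2\alpha+\beta}$. If $x$ is not a long root element, take $1\ne a\in X_{-\alpha}$. Then $1\ne[x,a]\in X_{\alpha+\beta}$ commutes with $x$ and $a$, so it lies in $K$. Now apply the graph automorphism. ∎

**From here to the end of §6, $H$ is a counterexample to Theorem A of least order in $G$.** By Lemma 1, every intersection $H\cap H^g\ne H$ is trivial or listed in Theorem A.

In the present case $H$ is a $p'$-group of odd order, by Proposition 7 and [GGL]. We claim that it has a rigid element $x$. This is clear unless $H$ contains an element $y$ of type (4e).

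Such a $y$ is central in every 3-group containing it, since otherwise a different conjugate of $\langle y\rangle$ would normalize, and so centralize, $\langle y\rangle$. The other Sylow subgroups of $H$ are abelian. So §3 shows that $y\in C_H(F(H))=Z(F(H))$. Hence the elements of type (4e) in $H$ generate a group of order 3, and every element outside it is rigid.

By Lemma 3(i),
$$x\text{ centralizes every }p\text{-element }a\text{ that commutes with }a^x.\tag{3}$$

**Orthogonal and exceptional groups.** By Lemma 4 and (3), we may assume $x\in C_G(Z)$. For ordinary $G$ this contradicts Lemma 6. In the other three families, $C_G(Z)=QS$ with $S=Sp_6(q)$, ${}^2B_2(q)$ or $SL_2(q)$. Here $S$ acts faithfully on an abelian normal subgroup of order $q^7$, $q^5$ or $q^3$, contradicting (3).

**Linear groups.** Let $n\ge4$ and $v\ne0$. A transvection $a$ with centre $\langle v\rangle$ and axis containing $vx^{-1},v,vx$ commutes with $a^x$. By (3), $x$ fixes every point $\langle v\rangle$, which is absurd.

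Let $n=3$, where we may assume $q>2$. All nontrivial elements of $H$ are rigid. They are irreducible by (3), since the maximal parabolics have abelian radicals. Let $a\in PGL_3(q)$ be a nontrivial homology with centre $\langle v\rangle$ and axis $\langle vx^{-1},vx\rangle$. It commutes with $a^x$. Semisimple classes of $PGL_3(q)$ do not split in $G$, so (1) is still a triangle. Then $[x,a]\in H$ is nontrivial and reducible, a contradiction.

**The groups ${}^2G_2(q)$, $q\ge27$.** We use [W, K]. If $3\nmid|H|$, then $H$ is cyclic and TI. For $1\ne x\in H$, put $c=|C_G(x)|\le q+\sqrt{3q}+1$. Nontrivial irreducible characters have degree at least $q^2-q+1$. So the number of factorizations of $x$ into two conjugates of $x$ is at least
$$\frac{|G|}{c^2}\Bigl(1-\frac{c^{3/2}}{q^2-q+1}\Bigr)>c\ge|H|.$$
They cannot all be internal.

Otherwise let $K\le H$ be 3-minimal, meeting a Sylow 3-subgroup $U$ nontrivially. Put $Z=Z(U)$. Then $U'=Z_2(U)$ is abelian, and elements of $U\setminus U'$ have nontrivial cubes in $Z$. By Lemma 3(ii), $K\cap Z\ne1$. The nontrivial elements of $Z$ are conjugate, so $Z\le K$ by Lemma 2(c).

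The list of maximal subgroups now gives $H\le N_G(U)$. All shared elements lie in $Z$, so elements of $H\setminus Z$ are rigid. Apply (1) modulo $Z$, with $a\in U'$ for a $3'$-element and with $a\in U$ for an element of $U\setminus U'$. Since $H\ne Z$, we obtain $x\in(H\cap U')\setminus Z$. This element lies in a subgroup $PSL_2(q)$, and hence in an $A_4$. Lemma 3(i) puts an involution in $H$, a contradiction.

## 5. Symplectic and unitary groups: $H$ contains no $T_u$

For $Sp_4(2^a)$ we allow the graph automorphism. Thus in this section $|H|$ is odd, by [GGL].

We treat $PSp_4(3)$ as $PSU_4(2)$. Theorem A for the latter gives a single class of nontrivial binary subgroups of odd order, and so implies Theorem A for the former.

### 5.1. The case $p\nmid|H|$

Nontrivial shared elements are of type (3) or (4b). Any two generate a $p'$-group of odd order. Its commutator space has dimension at most 2 in the unitary case, and is self-dual of dimension at most 4 in the symplectic case. Its nontrivial irreducible characters are nonreal and of odd degree. So all constituents are linear, and the two elements commute. By Lemma 3(iii), statement (3) holds for every $x\in H$. Let $1\ne x\in H$.

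**Symplectic groups.** Lift $x$ to an element of odd order. Applying (3) to transvections shows that $x$ is anisotropic. So $[V,x]$ is a plane, and the order of $x$ divides $q+1$. Also $x$ lies in some $P_u$. Since $Q_u$ is abelian when $p=2$, statement (3) forces $q$ to be odd.

If $x$ has order greater than 3, it is rigid, contradicting Lemma 5. So $x$ has order 3.

If $n=4$, then $x$ is rigid. In $G\cong\Omega_5(q)$ it acts nontrivially on some nondegenerate 3-space. So it normalizes, without centralizing, a four-group in $\Omega_3(q)$. This contradicts Lemma 3(i).

Hence all nontrivial elements of $H$ have type (4b), and $|H|=3$ by §3. So $H$ is listed, a contradiction.

**Unitary groups, $n\ge4$.** The conditions $(v,v)=(v,vx)=0$ are three quadratic equations in $2n>6$ variables over $\mathbb F_q$. By Chevalley–Warning they have a solution $v\ne0$. By (3), $x$ centralizes $T_v$ and is anisotropic on $Q_v/T_v$. So a lift fixing $v$ has $\mathbb F_{q^2}$-rank 1 on $v^\perp/\langle v\rangle$. Being semisimple, it is a pseudo-reflection. By (2), all these pseudo-reflections have the same centre, so $H$ is listed.

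**Unitary groups, $n=3$.** All nontrivial elements of $H$ are rigid. By Chevalley–Warning, some $v\ne0$ has $(v,vx)=0$.

If $v$ is nonisotropic, let $a\in PGU_3(q)$ be a pseudo-reflection of order $q+1$ with centre $\langle v\rangle$. As for $PSL_3(q)$, we get $[x,a]\in H$. This element has order $q+1\ge4$ and lies in $SU_2(q)\cong SL_2(q)$. Since $|H|$ is odd, this contradicts Lemma 5.

If $v$ is isotropic, then as above $x=\operatorname{diag}(\lambda,1,1)$, and $q\ge4$. Modulo scalars,
$$x=\operatorname{diag}(1,\lambda^{-1},1)\operatorname{diag}(1,1,\lambda^{-1})$$
for every orthonormal basis of the axis. These triangles are internal, so $H\ge SU_2(q)$. This is impossible.

### 5.2. The case $p\mid|H|$

Now $p$ is odd. Let $B$ be any proper binary subgroup, and let $x\in B\cap Y_W$ be $p$-rigid in $B$, with $W=[V,x]$.

(α) *If $x=uv+x'$, with $x'$ supported on a complement to the plane $\langle u,v\rangle$, then $T_u\le B$.*

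To see this, apply Lemma 3(ii) with $a$ inducing $v\mapsto v+\lambda u$ on $W$. This covers all tensors of rank at least 2, except anisotropic symmetric tensors of rank 2.

(β) *In that remaining case, $\mathbb F_qx\le B$. If $q>3$, then $B\cap Y_W\ne\mathbb F_qx$.*

Indeed, all anisotropic tensors of rank 2 on $W$ are conjugate. Apply Lemma 2(c) to $x=\lambda x+(1-\lambda)x$ and to $x=(x/2+e)+(x/2-e)$. Here $e\ne0$ is orthogonal to $x$ for the quadratic form $\det$ on $Y_W$, and $\det(x/2)+\det e$ lies in the square class of $\det x$. Such an $e$ exists for $q>3$, because $x^\perp$ is a nondegenerate plane.

Let $K\le H$ be $p$-minimal. A nontrivial $p$-element $x\in K$ stabilizes a maximal totally isotropic subspace $M$. Then $K\cap Y_M\ne1$, by Lemma 3(ii). If $x$ does not centralize $Y_M$, use a suitable $a\in Y_M$. Otherwise $x$ lies in the unipotent radical of the stabilizer of $M$. This radical has class at most 2 and centre $Y_M$, and we use $a$ in it.

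The form $\det$ cannot take values in a single nonzero square class on all nonzero vectors of a plane. So by (α) and (β), either $K$ contains a transvection, or $G=PSp_n(3)$ and $K$ contains an element of type (4c).

Suppose $K\cap T_u\ne1$. If $s$ and $1-s$ are nonzero squares, Lemma 2(a),(c) shows that multiplication by $s$ preserves $K\cap T_u$. In the unitary case this holds for all $s$. The scalars preserving $K\cap T_u$ thus form a subfield with at least $2+(q-5)/4$ elements. It is proper, since $T_u\not\le H$, so it has at most $\sqrt q$ elements. Hence $q=9$ and $G$ is symplectic.

We are left with $G=PSp_n(q)$, where $q=3$ and $n\ge6$, or $q=9$. Let $A\ne1$ be generated by the elements of $H$ of type (4c) or (4d), respectively. It contains all shared elements. Its generators are quadratic, so they lie in $O_3(H)$, because groups of odd order are 3-stable [Go, §3.8]. They therefore stabilize a common Lagrangian $M$. Being anisotropic, they act trivially on $M$. So $A\le Y_M$ is abelian.

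*Claim: $H$ contains no tensor $uv$ with $u,v$ independent.*

Let $q=3$, and suppose $x=uv\in H$. Put $W=\langle u,v\rangle$. Since $x$ is private, $T_w$ normalizes $A$ for every $w\in W^\perp$. As $[V,A]$ is totally isotropic, this forces $A\le Y_W$.

Take $w\in W^\perp\setminus W$ and consider the triangle $uv=uw+u(v-w)$. By the same argument, if $uw\in H^g$ then $A^g\le Y_{\langle u,w\rangle}$. So $A\cap A^g\le H\cap T_u=1$, and hence $H\cap H^g=1$. The same holds for $u(v-w)$. This contradicts Lemma 1.

Let $q=9$. Call $\langle u\rangle$ a *centre* if $H\cap T_u\ne1$. If $\langle u\rangle$ is a centre, then $uv\notin H$. Indeed, the triangles used in (α) involve only conjugates of $H$ containing $H\cap T_u$, and distinct such conjugates meet inside $T_u$. So those triangles would be internal, giving $T_u\le H$.

Suppose there are two centres. A product of two corresponding transvections is a private tensor of rank 2. Its stabilizer in $GL_2(9)$ has order at least 16, and a centre has stabilizer of order 4 in this group. So there are at least four centres, and two of them carry conjugate transvections $\alpha u^2,\alpha v^2\in H$. Since
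$$(u+v)^2+(u-v)^2=-(u^2+v^2),$$
Lemma 2(a) gives $\alpha(u+v)^2\in H$. Hence $\alpha uv\in H$, which is impossible.

So $A=H\cap T_u$ has order 3, and all elements of $H\setminus A$ are rigid. The claim now follows from (α).

Let $x\in H$, lifted to odd order, and let $(v,vx)=0$. Suppose $vx\notin\langle v\rangle$, and put $a=v^2$. By the claim, $[x,a]=v^2-(vx)^2\notin H$. By Lemma 3(iii), $x$ centralizes this tensor. Its stabilizer in $GL_2(q)$ is a 2-group, of order $2(q-1)$, which is a contradiction. Since $\mathbb F_q^*$ is also a 2-group, every $x\in H$ is anisotropic.

If $q=3$, all nontrivial elements of $H$ therefore have type (4c), and $|H|=3$ by §3.

If $q=9$, let $x\in H\setminus A$ and $1\ne t\in A$. Both $x$ and $xt$ have rank 2, so $u\in[V,x]$ by (2). As $x$ fixes $u$, the plane $[V,x]$ is totally isotropic. By (β), $\lambda x+t\in H$ for all $\lambda\in\mathbb F_9$. For some $\lambda\ne0$ this tensor has determinant zero, giving a second centre. So $H=A$.

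In both cases $H$ is listed, a contradiction.

## 6. Symplectic and unitary groups: $T_u\le H$

By [GG2], we may assume $q$ is odd if $n=3$. Write $P_u/T_u=V_0\rtimes L$, where $V_0=u^\perp/\langle u\rangle$. The group $L$ acts faithfully on $V_0$. It contains $Sp(V_0)$ or $SU(V_0)$, and the scalars $\mathbb F_q^*$. Put $\bar H=(H\cap P_u)/T_u$ and $X=\bar H\cap V_0$.

*Every triangle in $P_u/T_u$ on a nontrivial element of $\bar H$ is internal.* Otherwise some $x\in P_u\setminus T_u$ equals $y'z'$, with $y',z'$ in listed subgroups containing $T_u$. Each such subgroup is $T_u$ or a group $Sp_2(2)$ on a plane through $u$. In the latter case $uy'=uz'^{-1}$, so either both factors lie in $T_u$ or they lie in the same $Sp_2(2)$. In all cases $x\in T_u$, a contradiction.

By (1), it follows that
$$[V_0,\bar x^2]\le X\quad\text{for all }\bar x\in\bar H.\tag{4}$$

### Step 1: $X=0$

Suppose $X\ne0$.

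If $n=3$, then $H$ contains a regular unipotent element $x$. Shared elements are transvections, and $[V,x]$ has only one isotropic point, so $x$ is rigid by (2). But $x$ lies in a subgroup $\Omega_3(p)\cong PSL_2(p)$, where it is a product of two generating $p$-elements. For instance, $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\-4&1\end{smallmatrix}\right)$ has trace $-2$. So $|H|$ is even, a contradiction.

Let $n\ge4$. If $0\ne v\in X$ and both $w$ and $v-w$ lie in the $L$-orbit of $v$, then $w\in X$. In the symplectic case this gives $X=V_0$.

In the unitary case $L$ is transitive on nonisotropic vectors. Suppose $X$ contains such a vector $v$. Then it contains $\mathbb F_{q^2}v$. It also contains every $c\in v^\perp$ for which $\lambda v+c$ is nonisotropic for two values of $\lambda$. This covers all $c\in v^\perp$ if $q>2$, and all isotropic $c\in v^\perp$ if $q=2$. So $X=V_0$, except possibly when $G=PSU_4(2)$ and $X=\mathbb F_4v$. We postpone that case.

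Thus $X$ contains an isotropic vector $v\ne0$. Using a subgroup $SL_2(q)$ of $L$, we see that it also contains an isotropic $w$ with $(v,w)\ne0$. So $uv,uw\in H$.

Unless $G=Sp_4(2^a)$, these two elements are private. Their centralizers interchange $\langle u\rangle$ with $\langle v\rangle$ and with $\langle w\rangle$, respectively. Hence $H\ge\langle T_v,T_w\rangle=SL_2(q)$, and so $p=2$. Then $L$ is transitive on nonzero isotropic vectors, so $X$ contains the whole plane $\langle v,w\rangle$. It follows that $X=V_0$. Therefore $Q_u,Q_v,Q_w\le H$. But $\langle Q_v,Q_w\rangle=G$, a contradiction.

If $G=Sp_4(2^a)$, then $Q_u\le H$. So $H$ contains the short root subgroup $\mathbb F_quv$ as well as $T_u$. Applying the graph automorphism to the implication "$X\ne0\Rightarrow Q_u\le H$" gives $Y_{\langle u,v\rangle}\le H$. Hence $Q_v\le H$. Likewise $Q_w\le H$, again a contradiction.

Finally, let $G=PSU_4(2)$ and $X=\mathbb F_4v$ with $v$ nonisotropic. Put $W=\langle u,v\rangle$. Let $G_W\cong SL_2(3)$ be the image of $\{g\in GU(V):[V,g]\le W\}$. Take $x$ of order 4 in $H\cap Q_u=O_2(G_W)$, and take a nonisotropic $e\in W^\perp$.

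Since $x$ is private, $N_G(H)$ contains $Q_u$ and the pseudo-reflections with centre $\langle e\rangle$. The only maximal subgroups of $G$ of order divisible by 32 are parabolic, so $N_G(H)\le P_u$. As $L\cong C_3\wr C_2$, (4) leaves two possibilities.

* $H=O_2(G_W)$. Let $r_a$ be the pseudo-reflection with centre $\langle a\rangle$ and a fixed eigenvalue $\omega$. Choose distinct, pairwise nonorthogonal, nonisotropic points $a,b,c$ with $a,c\in W$ and $b\notin W$. Then $r_ar_c^{-1}=(r_ar_b^{-1})(r_br_c^{-1})$ is a noninternal triangle on a rigid element of order 4.
* $H=G_W$. In $S=SU(e^\perp)=3^{1+2}{:}Q_8$, take $g\in O_3(S)\setminus Z(S)$. Then $xx^g\in T_{u'}Z(S)\le G_{\langle u',e\rangle}$ for some isotropic $u'\in e^\perp\setminus\langle u\rangle$. This conjugate of $H$ meets $H$ trivially. By Lemma 1, $x\in H^g$, although $g\notin P_u$.

Both are impossible, so Step 1 is proved.

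By (4), $\bar H$ is an elementary abelian 2-group. If $p$ is odd, then $\bar H=1$. Since $|H|$ is odd, every $H$-conjugate of $T_u$ commutes with $T_u$, and so equals $T_u$. Thus $H=T_u$, a contradiction. From now on $p=2$.

### Step 2: $\bar H=1$ if $q>2$

Let $1\ne(t,a)\in\bar H$, with linear part $t$ and translation part $a$. Then $t$ is a nonzero tensor with support $W_0=[V_0,t]$, and $a\in W_0^\perp$.

For $\lambda\in\mathbb F_q^*$ and $w\in W_0$, the element $(\lambda t,\lambda a+w)$ is conjugate to $(t,a)$. To see this, use the scalar $\lambda$, an isometry scaling $W_0$ by $\sqrt\lambda$ and trivial on $W_0^\perp/W_0$, and a translation. For $\lambda\ne0,1$ we obtain the triangles
$$(t,a)=(\lambda t,\lambda a+w)\,((1+\lambda)t,(1+\lambda)a+w).$$
They are internal for every $w$. So $W_0\le X$, a contradiction.

### Step 3: $\bar H=1$ if $q=2$

Shared involutions are transvections. Step 1 and statement (a) below apply to every $u$ with $T_u\le H$.

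*(a) $H\cap P_u$ contains no involution $x$ of rank at least 3.*

Multiplying by $u^2$ if necessary, assume that $u\in W=[V,x]$ and that $x$ is not alternating. Choose a basis of $W$ in which $x$ is the identity tensor and $u$ has coordinates in $\mathbb F_2$. Let $W_2$ be the $\mathbb F_2$-span of this basis.

Identify the dual of $W_2$ with a field so that $x=x_1$, where $x_\mu(a,b)=\operatorname{Tr}(\mu^2ab)$. For $\mu\ne0,1$, the triangle $x_1=x_\mu+x_{1+\mu}$ is internal, because $x$ is 2-rigid. By Lemma 2(a), $N_G(H)$ induces a Singer cycle on $W_2$. So $w^2\in H$ for all $w\in W_2$. Then $uv\in H$ for all $v\in W_2$, contradicting Step 1.

*(b) $H$ contains no two distinct commuting transvections $u^2,v^2$.*

Let $w$ be isotropic with $(u,w)=(v,w)=1$. Then $u^2,w^2,v^2$ generate $S_4$, as $(12),(23),(34)$. Consider the triangle $(12)(34)=(14)(23)\cdot(13)(24)$. If it were not internal, Lemma 2(c) would give $y'\in\{(12),(34)\}$ commuting with $(14)(23)$, because $H\cap H^g$ has Sylow 2-subgroups of order 2. So it is internal, and Lemma 2(a) gives $w^2\in H$ for every such $w$.

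Put $d=u+v$. In the unitary case, $H$ contains $(w+d)^2+(w+\omega d)^2\in Q_w\setminus T_w$, contradicting Step 1. In the symplectic case, take $c\in\langle u,v,w\rangle^\perp\setminus\langle d\rangle$. Then $w^2+(w+d)^2+(w+c)^2\in H$ contradicts (a).

Now let $x\in(H\cap P_u)\setminus T_u$. If $x^2=1$, then (a) gives $x\in Y_W$ for a plane $W\ni u$. Since $x\notin Q_u$, the coset $xT_u$ contains a transvection. This contradicts (b).

So $x^2$ is the transvection $u^2$, and $x$ has Jordan type $J_3\oplus J_2^k\oplus J_1^l$. Thus $G$ is unitary, and $k\ge1$ by Step 1. The element $x$ is rigid, and all elements of its Jordan type are conjugate in $G$.

If $k\ge2$, write $x=(i,t)$, with $i\in Q_8<SU_3(2)$ and $t$ a tensor of rank $k$. The trace forms in (a) give $t=t'+t''$ with $t',t''$ of rank $k$. For each $j\in Q_8\setminus\langle i\rangle$, the triangle $x=(j,t')(j^{-1}i,t'')$ is internal. Hence $(i,0)\in H$, contradicting Step 1.

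If $k=1$, work in the unipotent radical $R$ of the stabilizer of a totally isotropic plane $W$ in $SU_5(2)$. Here $Z(R)=Y_W$ and $R/Y_W\cong W$. An element $g$ with image $w\ne0$ squares to the transvection $w^2$, and has type $J_3\oplus J_2$ or $J_3\oplus J_1^2$. Multiplying $g$ by a transvection of $Y_W$ switches its type exactly when the centre is not $\langle w\rangle$.

Take $g_1g_2g_3=1$ in $R$ with pairwise independent images $w_1,w_2,w_3$. Multiplying both $g_i$ and $g_j$ by $w_j^2$ changes the type of $g_i$ only. So we can make all three conjugate to $x$, and after conjugating we may assume $g_1=x$. Then $g_1^2,g_2^2\in H$ contradict (b).

### Step 4: conclusion

Now $H\cap P_u=T_u\ne H$. So $H$ is a Frobenius group with elementary abelian complement $T_u$. Thus $q=2$, and the kernel $F$ is abelian and inverted by a transvection. That transvection interchanges the nontrivial weight spaces of $F$ in pairs. Hence $\dim[V,F]=2$, and $H$ is a natural $SL_2(2)$.

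In the symplectic case $H$ is listed. In the unitary case, the triangle
$$\operatorname{diag}(\omega,\omega^2,1)=\operatorname{diag}(\omega,1,\omega^2)\operatorname{diag}(1,\omega^2,\omega)$$
contradicts Lemma 2(c) with $r=3$. This proves Theorem A. ∎

## 7. Proof of Theorem B

Call an involution $t$ *edgeless* if no four-group has all its involutions conjugate to $t$. As noted in [GG2], this is the condition for $\langle t\rangle$ to be binary.

**Proposition 8.** *The edgeless involutions are exactly those listed in Theorem B.*

*Proof.* First let $t^2=1$, with nonzero trace in the linear case. A four-group of conjugates lifts to three commuting conjugates of $t$ with product $\pm1$. Changing all three signs if necessary, make the product 1. By Witt cancellation, the three nontrivial weight spaces are isometric. So some eigenspace of $t$ has even dimension $e\le2n/3$, and square determinant in the orthogonal case.

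Conversely, such an eigenspace has the form $B\oplus B$, with $B\oplus B\oplus B\le V$ (orthogonal sums where relevant). Then $t$ lies in a subgroup $A_4$ of $G$. This gives (1) and (3).

In the remaining linear cases, $t=t_0\otimes1$ with $t_0\in GL_2(q)$ of trace zero and $t_0^2=\mu$. If $-\mu$ is a square, then $t$ lies in a subgroup $PSL_2(q)$, hence in an $A_4$. If $\mu=1$ and $q\equiv3\pmod4$, then $t\in G$ forces $4\mid n$, and the construction above applies. Finally, let $\mu$ be a nonsquare and $q\equiv1\pmod4$. A product of two projectively commuting conjugates has square $\pm\mu^2$, which is a square in $\mathbb F_q$. This gives (2).

In the orthogonal case with $t^2=-1$, a four-group of conjugates lifts to $Q_8$, which forces $4\mid n$. Conversely, if $4\mid n$, then $t$ lies in a subgroup $SL_2(q)\otimes1$. This gives (4).

For exceptional groups we use [GLS, Table 4.5.1]. The groups $G_2$, ${}^2G_2$ and ${}^3D_4$ have one class of involutions. In $F_4(q)$, the two classes are represented by $Z(\mathrm{Spin}_8^+(q))$ and by a four-group in a long root $SL_3(q)$. Both classes in $E_6^\pm(q)$ and in $E_8(q)$, and the class $A_1D_6$ in $E_7(q)$, meet $F_4(q)$.

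For the other two classes of $E_7(q)$, use the subgroup $PSL_2(q)\times F_4(q)$. It acts on the Lie algebra as $(3,1)+(1,52)+(3,26)$. A four-group in the first factor has traces 25, so has type $E_6T_1$. Its diagonal with a four-group of the long root $SL_3(q)$ has traces $-7$, so has type $A_7$. ∎

It remains to exclude proper binary subgroups of even order greater than 2. Let $H$ be one of least order. By [GG2], $G$ has more than one class of involutions. So $G$ is not $G_2(q)$ or ${}^2G_2(q)$, and $n\ge4$ in the linear case. By Theorem A and minimality, distinct conjugates of $H$ meet in at most two elements. In particular, shared involutions are edgeless. By Proposition 7, $H$ is a $p'$-group.

### Step 1: $H$ has no four-group

By Lemma 1, a four-group in $H$ would contain a private involution $c$. Put $C=C_G(c)$. Then $H\cap C\trianglelefteq C$, so $O_{p'}(C)$ contains a four-group.

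By the structure of involution centralizers, the centralizer of $O^{p'}(C)$ in $C$ is cyclic except in case (i) below. Solvable Lie factors occur only when $q=3$, and a single factor $SL_2(3)$ gives $O_{3'}(C)=Q_8$. So one of the following holds.

(i) $G=\Omega_n(q)$ with $n$ odd, and $c$ has a 2-dimensional eigenspace $W$.

(ii) $q=3$, $G$ is orthogonal or $PSL_4(3)=P\Omega_6^+(3)$, and $c$ has an eigenspace $W$ with $\Omega(W)=\Omega_3(3)$ or $\Omega_4^+(3)$.

In case (ii), the noncyclic normal subgroup $H\cap C$ contains $O_2$ of a solvable factor. Since $C$ interchanges the two factors of $\Omega_4^+(3)$, it contains $O_2(\Omega(W))$ for some such $W$. This group has a four-group containing an involution that negates a plane of square determinant. That involution is not edgeless, so it is private. It is not of type (ii), so we may assume (i).

In case (i), $W$ has square determinant. Choose orthogonal vectors $w_1,w_2\in W$ and $w_3\in W^\perp$ of equal norm, such that their reflections satisfy $-r_i\notin G$. Consider the triangle $c=(r_1r_3)(r_3r_2)$.

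Elements of $H\cap C$ centralize $\Omega(W^\perp)$, so the triangle is not internal. Lemma 2(c) gives a shared involution $y'$ commuting with $c$ and $r_1r_3$. It is scalar on $W^\perp$ and diagonal on $w_1,w_2$. Hence $y'\in\{c,-r_1,-r_2\}$, which is impossible. This proves Step 1.

Consequently, any product of two involutions of $H$ has odd order. Also, every involution of $H$ is edgeless: for a private one, this follows from Lemma 2(c).

### Step 2: $H$ is a 2-group

Let $1\ne x\in H$ have odd order.

*(a) If a $p$-element $a$ commutes with $a^x\ne a$, then some involution $s\in H\cap H^a$ inverts both $x$ and $x^a$.*

The triangle $x=yz$ in (1) is not internal, since $H$ is a $p'$-group. So $x=y'z'$ with $y',z'$ shared involutions. Also $y'^{-1}y=z'z^{-1}$ lies in two distinct conjugates of $H$, so has order at most 2. Thus $s=y'$ inverts $x$ and $y$, proving (a). Note that $a^sa^{-1}=s\,s^{a^{-1}}$ is an element of $H$ of odd order.

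*(b) $x$ centralizes every abelian $p$-subgroup that it normalizes.*

Otherwise, take in such a subgroup a nontrivial irreducible $\mathbb F_p\langle x\rangle$-module $A$, and identify $A$ with a field. For $1\ne a\in A$, the involution $s_a$ from (a) normalizes $\langle x,x^a\rangle=A\langle x\rangle$. It fixes $a$, because $H\cap A=1$.

All the $s_a$ are semilinear for the same nontrivial field automorphism, and such a map is determined by a nonzero fixed vector. Choose $b\ne1$ inverted by $s_a$. Then $s_b=-s_a$ on $A$. So $s_as_b$ has even order, a contradiction.

By Step 1 and Proposition 8, $G$ is linear or orthogonal.

**Linear groups.** By (b), all nontrivial elements of odd order in $H$ are irreducible. As in §4, take a transvection $a$ commuting with $a^x\ne a$, and take $s$ from (a). The element $a^sa^{-1}$ is reducible, hence trivial. So $s$ has an eigenvector, and therefore lifts to an involution. It induces the involutory automorphism of the field $\mathbb F_q[x]\cong\mathbb F_{q^n}$, so it has trace zero. By Proposition 8 it is not edgeless, a contradiction.

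**Orthogonal groups.** By (b), no nontrivial element of odd order in $H$ fixes a singular point. Lift $x$ to an isometry of odd order.

Suppose $x$ stabilizes a totally singular plane $\ell$. The corresponding radical $Q$ has centre $Z$, and $Q/Z=\ell\otimes V_1$, where $V_1=\ell^\perp/\ell$ has dimension at least 3. Choose $0\ne w\in V_1$ with $(w,wx)=0$. For $0\ne v\in\ell$, an element $a\in Q$ with image $v\otimes w$ commutes with $a^x$. Let $s_v$ be the involution from (a).

By (b), $O_p(\langle x,x^a\rangle)$ is nonabelian. Its derived group lies in $Z$, so $s_v$ stabilizes $\ell$. Since $H\cap Q=1$, the involution $s_v$ centralizes $a$. Thus $v$ and $w$ are eigenvectors of $s_v$.

Both $s_v^x$ and $s_{vx}$ are semilinear on $\ell\cong\mathbb F_{q^2}$ with eigenvector $vx$. Their product is scalar on $\ell$ and has odd order, so it is trivial. Hence $s_{vx}$ has both $w$ and $wx$ as eigenvectors. Since it inverts $x$, we get $wx^2\in\langle w\rangle$, and so $wx\in\langle w\rangle$. Then $w$ is singular, and $x$ fixes a singular point of $V$. This is a contradiction.

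Nor can $x$ stabilize a totally singular subspace $U$ of dimension at least 3. For by (b) it would centralize $\Lambda^2U$, and so act as a scalar on $U$. Thus $x$ has no nonzero invariant totally singular subspace. It follows that each eigenvalue $\mu\ne1$ has multiplicity one.

By Chevalley–Warning, some singular $v\ne0$ has $(v,vx)=0$. Let $a$ be a long root element with $[V,a]=\ell=\langle v,vx\rangle$. It commutes with $a^x\ne a$; take $s$ from (a). The fixed space of $a^sa^{-1}$ has dimension at least $n-4\ge3$, so contains a singular point. Hence $a^s=a$, and $s$ preserves $\ell$ with determinant 1.

Also, $s$ interchanges $\ell\cap\ell x=\langle vx\rangle$ and $\ell\cap\ell x^{-1}=\langle v\rangle$. So a lift of $s$ satisfies $vs=\lambda vx$ and $(vx)s=\lambda v$, with $\lambda^2=-1$. Thus $s^2=-1$. Then $(e,f)\mapsto(e,fs)$ is a nondegenerate alternating form on each $\mu$-eigenspace of $x$. This contradicts multiplicity one.

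### Step 3: conclusion

Now $H$ is a cyclic or generalized quaternion 2-group. An element $x\in H$ of order 4 is rigid, and $t=x^2$ is the only involution of $H$. By (1), $t$ centralizes every $a$ that commutes with $a^x$. In the linear case $t$ then fixes every point, as in §4, which is absurd.

In the orthogonal case, lift $x$ to $\Omega(V)$. It fixes no singular point, since the corresponding radical is abelian. Choose a totally singular plane $\ell=\langle v,vx\rangle$ as above. Then $t$ preserves $\ell$ with determinant 1, and so $x$ preserves $\ell$.

Every zero of the quadratic form $a\mapsto[a,a^x]$ on $\ell\otimes V_1$ is fixed by $t$. So the $(-1)$-eigenspace of $t$ on this space has dimension at most 2. If $t^2=-1$, that dimension would be $n-4\ge3$. Hence $t^2=1$. Since $x$ is irreducible on $\ell$, we have $t|_\ell=-1$, and therefore $\dim C_V(t)=1$.

Thus $n=2m+1$ and $x=J\oplus1$ with $J^2=-1$. The centralizer of $x$ contains the perfect group $SL_m(q)$ or $SU_m(q)$, where $m\ge3$. This group normalizes $H$, and centralizes it because $\operatorname{Aut}H$ is solvable. Its centralizer in $G$ is abelian, so $H$ is cyclic.

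However, $x$ is a product of two of its conjugates. If $m$ is even, use $Q_8\le SL_2(q)\otimes1$. If $m$ is odd, write $x=x_1\oplus J'$, with $x_1$ acting on a 3-space. Then $J'\in SL_2(q)\otimes1$, so $x_1$ is an element of order 4 in $\Omega_3(q)\cong PSL_2(q)$. Each summand is a product of two conjugates, the first by [M].

This triangle is internal. But in a cyclic group, a product of two elements of order 4 never has order 4. This contradiction proves Theorem B. ∎
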